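\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\LL{{\mathbb L}}
\newcommand\ls{\mathfrak{ls}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fn{\mathfrak{n}}
\newcommand\M{\mathfrak{M}}
\newcommand\Per{\mathsf{P}}
\newcommand\HC{\mathrm{HC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Period polynomials modulo 4]{Period polynomials modulo 4 and homology of depth-graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez and Lochak showed that Brown's homological conjecture on the depth-graded Lie algebras attached to multizeta values amounts to a presentation of these Lie algebras, together with the koszulity of a quadratic algebra built from period polynomials. Their proof depends on Goncharov's theorem in depth three, and hence on the cohomology of $\mathrm{GL}_3(\Z)$. We give a short elementary proof. Goncharov's theorem is replaced by a congruence modulo $4$ for period polynomials, and the rest is read off from two standard exact sequences.
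\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The background}
The depth filtration on multizeta values leads to a chain of Lie algebras
\begin{equation}\label{chain}
\mathrm{gr}_{dpth}(\mathfrak{u^m})\subset\mathrm{gr}_{dpth}(\mathfrak{grt}_1)\subset\mathrm{gr}_{dpth}(\mathfrak{ds}_0)\subset\ls ,
\end{equation}
bigraded by weight and depth. The first three are the associated graded of the motivic, Grothendieck--Teichm\"uller and double shuffle Lie algebras; the last is the linearized double shuffle Lie algebra. Brown (\cite{B2}) refined the dimension conjecture of Broadhurst and Kreimer (\cite{BK}) to a conjecture on their homology.

The main theorem of Enriquez and Lochak (\cite{EL}, Thm.~6.8) divides Brown's conjecture in two. The assertions on $H_1$ and $H_2$ say that the Lie algebra is isomorphic to an explicit model $\M$. When they hold, the assertion on higher homology is equivalent to the vanishing of $H_3(\M_0)$, and also to the koszulity of $U(\M_0)$. Here $\M_0$ is the Lie algebra generated by the depth one part $V$ of $\ls$, with the space $\Per\subset\Lambda^2V$ of even period polynomials as relations.

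One step of that theorem is not formal, namely the equality
\begin{equation}\label{key}
(\Per\otimes V)\cap(V\otimes\Per)=0 .
\end{equation}
In \cite{EL}, and later in \cite{L}, it is taken from the work of Goncharov (\cite{G}, Thm.~2.6). He identifies the depth three cochain complex, through his modular complex and Voronoi's cell decomposition, with a complex computing the cuspidal cohomology of $\mathrm{GL}_3(\Z)$ with coefficients in symmetric powers, and this cohomology vanishes.

A closely related statement was recently proved by Ilin and Ono (\cite{IlO}), in the setting of arithmetic groups and modular symbols: for a ternary system of period relations considered by Bachmann and van Ittersum, no monomial of a solution involves all three variables. We do not use their result and have not compared their proof with ours.

\subsection{Contents of the paper}
We prove the theorem of Enriquez and Lochak without any cohomology of arithmetic groups. Besides the facts in Section \ref{sec1}, which serve to formulate the theorem, we use only textbook homological algebra. The conjecture itself, including the koszulity of $U(\M_0)$, is not proved here.

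Our contribution is Section \ref{sec2}, where (\ref{key}) is derived from the three-term relation by Taylor's formula and reduction modulo $4$. The prime $2$ has been used for other purposes in this subject: by Deligne (\cite{D}), by Brown (\cite{B1}), and in OpenAI's proof of the Deligne--Drinfeld conjecture (see \cite{ES}).

In Section \ref{sec3}, all the conditions on higher homology are reduced to the injectivity of one map. This takes the place of the induction on modules and of the homology of free products in \cite{EL}, Sections 5 and 6. The criterion is classical (\cite{A}; \cite{PP}, Chap.~1), and Li uses the same kind of complex in \cite{L}. In Section \ref{sec4}, an argument of Stallings (\cite{St}) gives the presentation and completes the proof of the theorem (Theorem \ref{main}).

The isomorphism obtained in this way commutes with the maps to $\ls$ modulo commutators. In \cite{EL}, Thm.~4.3, it is stated to commute with them exactly. Section \ref{sec5} proves this sharper form too, by a dimension count with finite reflection groups in the manner of Ihara and Ochiai (\cite{IhO}).

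\section{Depth-graded Lie algebras and Brown's conjecture}\label{sec1}

This section fixes the notation for period polynomials (Subsection \ref{s11}), for the model Lie algebras (Subsection \ref{s12}) and for the conjecture (Subsection \ref{s13}). We work over $\Q$, and homology has trivial coefficients. The depth $d$ part of a bigraded Lie algebra $\fa$ is written $\fa_d$ for $d\geq1$, and $\LL(W)$ is the free Lie algebra on $W$.

\subsection{Period polynomials and the Lie algebra $\ls$}\label{s11}
Let $\Per$ be the space of antisymmetric polynomials $p\in X^2Y^2\Q[X^2,Y^2]$ such that
\begin{equation}\label{three}
p(X,Y)=p(X-Y,Y)-p(X-Y,X).
\end{equation}
A polynomial of degree $n$ in $\Per$ has weight $n+2$, which is even.

The Lie algebra $\ls$ lives in positive depths and is finite dimensional in each bidegree. The space $V:=\ls_1$ has the basis $\mathrm{ad}(e_0)^{2n}(e_1)$, $n\geq1$, in the odd weights $2n+1$. Writing $X^{2n}$ for this element identifies $V^{\otimes r}$ with $X_1^2\cdots X_r^2\,\Q[X_1^2,\ldots,X_r^2]$. Thus $\Per\subset\Lambda^2V\subset V^{\otimes2}$, and we identify $\Lambda^2V$ with the quadratic part of $\LL(V)$. The bracket gives an exact sequence (\cite{GKZ,Sch,B2})
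\begin{equation}\label{depth2}
0\to\Per\to\Lambda^2V\to\ls_2\to0 .
\end{equation}
Brown also defines a weight-preserving linear map $\mathsf e:\Per\to\ls_4$ (\cite{B2}), whose formula will not matter.

\subsection{The Lie algebras $\M_0$ and $\M$}\label{s12}
Let $\Per\{4\}$ be a second copy of $\Per$, placed in depth $4$. Define
$$
\M_0:=\LL(V)/(\Per),\qquad \M:=\LL(V\oplus\Per\{4\})/(\Per),
$$
where in both cases the relations are $\Per\subset\Lambda^2V$. By (\ref{depth2}), the identity of $V$ and the map $\mathsf e$ extend to a bigraded morphism $\varphi:\M\to\ls$.

The algebra $U(\M_0)$, graded by depth, is {\it Koszul} if for every $i$ the space $\mathrm{Tor}_i^{U(\M_0)}(\Q,\Q)=H_i(\M_0)$ is concentrated in depth $i$.

\subsection{The statement $\HC(\fa)$}\label{s13}
From now on, $\fa$ is any bigraded Lie subalgebra of $\ls$ containing $V$. This covers all the terms of (\ref{chain}). By (\ref{depth2}), one has $\fa_2=\ls_2$, and the depth $2$ part of $H_2(\fa)$ is $\ker(\Lambda^2V\to\fa_2)=\Per$. The statement $\HC(\fa)$, conjectured for the terms of (\ref{chain}), has three parts:
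\begin{enumerate}
\item[i)] there is a bigraded isomorphism $V\oplus\Per\{4\}\to H_1(\fa)$ whose composite with $H_1(\fa)\to H_1(\ls)$ is the map induced by $\varphi$;
\item[ii)] the inclusion $\Per\subset H_2(\fa)$ is an equality;
\item[iii)] $H_i(\fa)=0$ for all $i\geq3$.
\end{enumerate}
We call a bigraded morphism $\psi:\M\to\fa$ {\it compatible} if $\psi-\varphi$ takes its values in $[\ls,\ls]$.

\section{Period polynomials modulo 4}\label{sec2}

We first show that the derivative of a period polynomial has an approximate reflection symmetry (Subsection \ref{s21}). An element of the intersection (\ref{key}) gives two such symmetries, and their commutator forces it to vanish (Subsection \ref{s22}).

A polynomial over $\Q$ is called {\it integral} if its coefficients have odd denominators. We write $f\equiv g\pmod m$ if $(f-g)/m$ is integral; $f$ and $g$ themselves need not be. A prime denotes the derivative with respect to the variable $w$.

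\subsection{A congruence}\label{s21}
Let $p(X,Y)=f(X^2,Y^2)$ belong to $\Per$. Set $F(t,w):=\partial_tf(t,w)$, and {\it assume that $F'$ is integral.} We compute
$$
H(t,w):=F(t,w)-F(t,t-w)
$$
modulo $4$.

Put $t=X^2+Y^2$ and $w=Y^2$, so that $(X\pm Y)^2=t\pm2XY$. The left side of (\ref{three}) is even in $Y$, hence so is the right side. This says that
$$
\epsilon\mapsto f(t+\epsilon,w)-f(t+\epsilon,t-w)
$$
takes equal values at $\epsilon=\pm2XY$. Its derivative therefore has mean zero between these two points. Taking this mean is the $\Q[t,w]$-linear map $\mu:\Q[t,w,\epsilon]\to\Q[t,w]$ given by
\begin{equation}\label{mean}
\mu(\epsilon^{2k})=\frac{4^kw^k(t-w)^k}{2k+1},\qquad\mu(\epsilon^{2k+1})=0 .
\end{equation}
So $\mu F(t+\epsilon,t-w)=\mu F(t+\epsilon,w)$.

Expand $F'(t+\epsilon,w+r)=\sum c_{ij}\epsilon^ir^j$. The $c_{ij}\in\Q[t,w]$ are integral, and $c_{01}=F''$. The previous equality and integration over $r$ from $0$ to $\epsilon$ give
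$$
\mu H(t+\epsilon,w+\epsilon)=\mu\big(F(t+\epsilon,w+\epsilon)-F(t+\epsilon,w)\big)
=\sum_{i,j\geq0}c_{ij}\frac{\mu(\epsilon^{i+j+1})}{j+1}.
$$
Only the terms with $i+j+1=2k$ contribute. Since $j+1\leq2k$, one has $4^k/(j+1)\equiv0\pmod4$ unless $k=j=1$. The one remaining term is $\frac23w(t-w)F''$. Hence
\begin{equation}\label{muH}
\mu H(t+\epsilon,w+\epsilon)\equiv2w(t-w)F''\pmod4 .
\end{equation}

Let $m\geq0$ be minimal such that $2^mH$ is integral. By (\ref{mean}),
$$
2^mH(t,w)\equiv2^m\mu H(t+\epsilon,w+\epsilon)\pmod4 .
$$
By (\ref{muH}), the right side is $\equiv0\pmod2$, so minimality forces $m=0$. The last two congruences now give:

\begin{lemma}\label{cong}
Let $f(X^2,Y^2)\in\Per$ and $F=\partial_tf(t,w)$. If $F'$ is integral, then
$$
F(t,w)-F(t,t-w)\equiv2w(t-w)F''(t,w)\pmod4 .
$$
\end{lemma}

\subsection{Two reflections}\label{s22}
Suppose that $(\Per\otimes V)\cap(V\otimes\Per)$ contains a nonzero element $f$. Write it as a polynomial in $u=X_1^2$, $w=X_2^2$ and $v=X_3^2$, and set $K:=\partial_u\partial_vf$. Since $uvw$ divides $f$, the polynomial $K'$ is nonzero. After rescaling $f$, {\it we may assume that $K'$ is integral and nonzero modulo $2$.}

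Let $\sigma$ and $\tau$ be the substitutions $w\mapsto u-w$ and $w\mapsto v-w$. Apply Lemma \ref{cong} to the coefficient of each power of $v$ in $\partial_vf$. As the elements of $\Per$ are antisymmetric, we may also do this with $u$ and $v$ exchanged. We obtain
\begin{equation}\label{two}
(1-\sigma)K\equiv2w(u-w)K'',\qquad(1-\tau)K\equiv2w(v-w)K''\pmod4 .
\end{equation}
In particular, $\sigma$ and $\tau$ fix $K$ modulo $2$. They commute with $\partial_w^2$, so they fix $K''$ modulo $2$ as well.

Set $h:=u-v$. One has $(1-\tau)(w(u-w))=(2w-v)h$ and $(1-\sigma)(w(v-w))=(u-2w)h$. Thus (\ref{two}) gives
$$
(1-\tau)(1-\sigma)K\equiv2vhK'',\qquad(1-\sigma)(1-\tau)K\equiv2uhK''\pmod4 .
$$
The substitutions $\tau\sigma$ and $\sigma\tau$ translate $w$ by $h$ and by $-h$. Subtracting, and omitting $u,v$ from the arguments, we get
\begin{equation}\label{comm}
K(w+h)-K(w-h)\equiv2h^2K''\pmod4 .
\end{equation}

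Expand $K'(w+r)=\sum g_jr^j$. The $g_j$ are integral, $g_0=K'$ and $g_1=K''$. The left side of (\ref{comm}) equals
$$
\int_{-h}^hK'(w+r)\,dr=2h\sum_{k\geq0}\frac{h^{2k}g_{2k}}{2k+1}.
$$
Since $h$ is monic in $u$, we may divide (\ref{comm}) by $2h$, which yields
$$
g_0\equiv hg_1+\sum_{k\geq1}h^{2k}g_{2k}\pmod2 .
$$
In $\mathbb F_2[u,v,w]$, the polynomial $g_0$ is nonzero, say of degree $d$ in $w$. Each $g_j$ is the coefficient of $r^j$ in $g_0(w+r)$, so its reduction has degree at most $d-j$ in $w$. The right side therefore has no term in $w^d$. This contradiction establishes:

\begin{proposition}\label{inter}
In $V^{\otimes3}$, one has $(\Per\otimes V)\cap(V\otimes\Per)=0$.
\end{proposition}

\section{Higher homology and koszulity}\label{sec3}

The higher homology of a Lie algebra with quadratic relations is controlled by a single module (Subsection \ref{s31}). We examine this module for $\M$ and $\M_0$ in Subsection \ref{s32}.

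\subsection{Lie algebras with quadratic relations}\label{s31}
Let $W$ be a vector space graded in positive depths, and let $R\subset\Lambda^2W\subset W^{\otimes2}$ be a graded subspace. Set $\fg:=\LL(W)/(R)$ and $U:=U(\fg)=T(W)/(R)$, with augmentation ideal $U_+$. Let $N(\fg)$ be the kernel of
$$
\partial_\fg:R\otimes U\to W\otimes U,\qquad\Big(\sum a_i\otimes b_i\Big)\otimes c\mapsto\sum a_i\otimes b_ic .
$$
The ideal $I=(R)$ of $T(W)$ satisfies $I=R\otimes T(W)+W\otimes I$, so the cokernel of $\partial_\fg$ is $U_+$. This gives an exact sequence of graded right $U$-modules
$$
0\to N(\fg)\to R\otimes U\to W\otimes U\to U\to\Q\to0 .
$$
The map $\partial_\fg$ preserves the length of words and is injective on $R\otimes1$, so $N(\fg)\subset R\otimes U_+$.

Replace $N(\fg)$ by a free resolution of it, so as to obtain a free resolution of $\Q$. Its last three differentials vanish after applying $-\otimes_U\Q$. Since $H_i(\fg)=\mathrm{Tor}^U_i(\Q,\Q)$ (\cite{W}, Cor.~7.3.6), we find
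\begin{equation}\label{hom}
H_1(\fg)\simeq W,\qquad H_2(\fg)\simeq R,\qquad H_3(\fg)\simeq N(\fg)/N(\fg)U_+ .
\end{equation}
If $N(\fg)\neq0$, its part of lowest depth survives in $H_3(\fg)$. If $N(\fg)=0$, then $\Q$ has a free resolution of length two. Therefore:

\begin{lemma}\label{quad}
There are graded isomorphisms (\ref{hom}), and
$$
H_3(\fg)=0\iff N(\fg)=0\iff H_i(\fg)=0\text{ for all }i\geq3 .
$$
\end{lemma}

\subsection{The cases of $\M$ and $\M_0$}\label{s32}
Set $A:=U(\M_0)$ and $B:=U(\M)$. The morphism $\M_0\to\M$ is injective, since sending $\Per\{4\}$ to zero defines a left inverse. By the Poincar\'e--Birkhoff--Witt theorem, $B$ is then a nonzero free left $A$-module. The map $\partial_\M$ is $\partial_{\M_0}\otimes_AB$ followed by the inclusion $V\otimes B\subset(V\oplus\Per\{4\})\otimes B$. Hence
$$
N(\M)=N(\M_0)\otimes_AB ,
$$
and $N(\M)$ vanishes exactly when $N(\M_0)$ does.

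If $H_3(\M_0)=0$, then by Lemma \ref{quad} the homology of $\M_0$ in positive degrees consists of $H_1=V$ in depth $1$ and $H_2=\Per$ in depth $2$. So $A$ is Koszul.

Conversely, if $A$ is Koszul, then $H_3(\M_0)$ lies in depth $3$. By (\ref{hom}), it is a quotient of the depth $3$ part of $N(\M_0)$. This part is the kernel of
$$
\Per\otimes V\to V^{\otimes3}/(V\otimes\Per),
$$
which is zero by Proposition \ref{inter}. With Lemma \ref{quad}, these observations give:

\begin{proposition}\label{kos}
The following three conditions are equivalent: $H_i(\M)=0$ for all $i\geq3$; $H_3(\M_0)=0$; $U(\M_0)$ is Koszul.
\end{proposition}

\section{Low degree homology and presentation}\label{sec4}

We relate parts i) and ii) of $\HC(\fa)$ to the model $\M$ in both directions (Subsections \ref{s41} and \ref{s42}), and then state the theorem (Subsection \ref{s43}).

\subsection{Consequences of an isomorphism}\label{s41}
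Let $\psi:\M\to\fa$ be a compatible isomorphism. Then $H_1(\psi)$ is an isomorphism of the kind required in i). By (\ref{hom}), the space $H_2(\fa)\simeq H_2(\M)$ is concentrated in depth $2$, so it equals $\Per$. This is ii).

\subsection{Construction of an isomorphism}\label{s42}
Assume i) and ii). Lift the isomorphism of i) to a bigraded linear map $V\oplus\Per\{4\}\to\fa$. This lift agrees with $\varphi$ modulo $[\ls,\ls]$, and in particular is the identity on $V$. It therefore extends to a compatible morphism $\psi:\M\to\fa$.

The map $H_1(\psi)$ is bijective. As $\fa$ is positively graded, it follows that $\psi$ is onto; let $\fn$ be its kernel. The map $H_2(\psi)$ is onto by ii), because the elements of $\Per\subset\Lambda^2V$ are already cycles for $\M$. The five-term exact sequence (\cite{W}, \S7.5)
$$
H_2(\M)\to H_2(\fa)\to\fn/[\M,\fn]\to H_1(\M)\to H_1(\fa)\to0
$$
then shows that $\fn=[\M,\fn]$. Considering the part of lowest depth, we get $\fn=0$. So $\psi$ is an isomorphism.

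\subsection{The theorem of Enriquez and Lochak}\label{s43}
The two preceding subsections prove part (a) below. Part (b) follows from (a) and Proposition \ref{kos}.

\begin{theorem}\label{main}
Let $\fa$ be a bigraded Lie subalgebra of $\ls$ containing $\ls_1$, for example any term of (\ref{chain}).
\begin{enumerate}
\item[(a)] Parts i) and ii) of $\HC(\fa)$ both hold if and only if there is a compatible isomorphism $\M\simeq\fa$.
\item[(b)] When they hold, part iii) of $\HC(\fa)$ is equivalent to $H_3(\M_0)=0$, and also to the koszulity of $U(\M_0)$ for the depth grading.
\end{enumerate}
\end{theorem}

\section{Choice of the isomorphism}\label{sec5}

We now show that the isomorphism in Theorem \ref{main} (a) can be taken to be $\varphi$ itself. For this we compare the dimensions of $\M_3$ and $\ls_3$ (Subsections \ref{s51} and \ref{s52}); the conclusion is drawn in Subsection \ref{s53}. The dimension of $\ls_3$ was first found by Goncharov (see \cite{G}), and the use of reflection groups to study it is due to \cite{IhO}.

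In Hilbert series, $q^k$ records polynomial degree $2k$, which in depth $3$ means weight $2k+3$. We set $\Delta:=(1-q)(1-q^2)(1-q^3)$.

\subsection{The space $\M_3$}\label{s51}
The Jacobi identity and the relations of $\M$ give
$$
\M_3=(V\otimes\Lambda^2V)/(\Lambda^3V+V\otimes\Per).
$$
An alternating tensor in $V\otimes\Per$ also lies in $\Per\otimes V$, so the sum is direct by Proposition \ref{inter}. The series of $V$ is $q/(1-q)$. That of $\Per$ is $q^5/((1-q^2)(1-q^3))$, by the Eichler--Shimura isomorphism with cusp forms of level one (see \cite{GKZ}). The series of $\M_3$ is therefore
\begin{equation}\label{series}
\frac{q^4(1+q+q^2)}{\Delta}-\frac{q^6}{\Delta}-\frac{q^6}{\Delta}=\frac{q^4+q^5-q^6}{\Delta}.
\end{equation}

\subsection{The odd weight part of $\ls_3$}\label{s52}
Let $n$ be even, and let $S_n$ be the degree $n$ part of $\Q[x_1,x_2,x_3]$. By definition (\cite{IKZ,B2}), the weight $n+3$ part of $\ls_3$ consists of the $f\in S_n$ such that the equation
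\begin{equation}\label{sh}
g(x_1,x_2,x_3)+g(x_2,x_1,x_3)+g(x_2,x_3,x_1)=0
\end{equation}
holds both for $g=f$ and for $g=f(x_1,x_1+x_2,x_1+x_2+x_3)$. Exchanging $x_1$ and $x_3$ in (\ref{sh}) and subtracting shows that $g(x_1,x_2,x_3)=g(x_3,x_2,x_1)$.

Write $x_i=y_i-y_0$ and $z_i=y_i-y_{i-1}$, with indices in $\Z/4\Z$. Two copies $G$, $G'$ of the symmetric group $\mathfrak S_4$ act on $S_n$, by permuting the $y_i$ and the $z_i$ respectively. We have just seen that $f$ is fixed by $y_i\mapsto y_{-i}$ and by $z_i\mapsto z_{-i}$. These substitutions can also be written $z_i\mapsto-z_{1-i}$ and $y_i\mapsto-y_{-1-i}$. As $n$ is even, they generate on $S_n$ a group $D$ which is, in both $G$ and $G'$, the dihedral group of the square $\Z/4\Z$. The three permutations in (\ref{sh}) represent the three cosets of $D$. Hence $f$ lies in the kernel of the pair of averaging maps
$$
\pi:S_n^D\to S_n^G\oplus S_n^{G'}.
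$$

We claim that $\pi$ is onto for $n>0$. By duality, it suffices to show that a linear form $\lambda$ on $S_n$ invariant under both $G$ and $G'$ is zero. The exchange of $z_1$ and $z_2$ is the substitution $x_1\mapsto x_2-x_1$, and one of its $G$-conjugates is $x_1\mapsto x_3-x_1$. Their product, in a suitable order, is $\exp\delta$, where $\delta=(x_2-x_3)\partial_{x_1}$ is nilpotent on $S_n$. So $\lambda\circ\delta=0$, that is, $\lambda$ kills all multiples of $y_2-y_3$. By $G$-invariance it kills all multiples of each $x_i$, so $\lambda=0$.

In even degrees, the invariants of $G$, as well as those of $G'$, form a polynomial ring with generators of degrees $2,4,6$. Their series is $1/\Delta$. The invariants of $D$ in even degrees form the ring $\Q[\alpha^2,\beta^2+\gamma^2,\beta^2\gamma^2]$, where
$$
\alpha=y_0-y_1+y_2-y_3,\qquad\beta=y_0-y_2,\qquad\gamma=y_1-y_3 .
$$
Their series is $(1+q+q^2)/\Delta$. For $n=0$, the cokernel of $\pi$ has dimension one. So the series of $\ker\pi$ is
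$$
\frac{1+q+q^2}{\Delta}-\frac2\Delta+1=\frac{q^4+q^5-q^6}{\Delta}.
$$
Comparison with (\ref{series}) yields:

\begin{lemma}\label{bound}
In each odd weight, the dimension of $\ls_3$ is at most that of $\M_3$.
\end{lemma}

\subsection{The morphism $\varphi$}\label{s53}
Let $\psi:\M\to\fa$ be a compatible isomorphism. By Lemma \ref{bound}, $\fa_3$ is the whole odd weight part of $\ls_3$. The part of $[\ls,\ls]$ of depth $4$ and even weight is therefore $[V,\fa_3]+[\fa_2,\fa_2]$, and it lies in $[\fa,\fa]$.

The difference $\varphi-\psi$ vanishes on $V$ and maps $\Per\{4\}$ into this part. So $\varphi$ maps $\M$ into $\fa$, and it induces the same isomorphism $H_1(\M)\to H_1(\fa)$ as $\psi$. It is thus onto $\fa$, and it is injective because $\M$ and $\fa$ have the same finite dimension in each bidegree. Conversely, if $\varphi$ is an isomorphism onto $\fa$, it is compatible by definition. Theorem \ref{main} (a) therefore takes the following form.

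\begin{proposition}
Parts i) and ii) of $\HC(\fa)$ both hold if and only if $\varphi:\M\to\ls$ is injective with image $\fa$.
\end{proposition}

\end{document}
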